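\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{informaltheorem}[theorem]{Informal Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\dc}[1]{|#1|_{\rm c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}

\title{Wavenumber-independent convergence and a sharp coarse-mesh threshold for two-level hybrid Schwarz methods for the Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galkowski, Spence and Tournier recently showed that a two-level hybrid Schwarz method for the Helmholtz equation converges in $O(\log k)$ iterations if its coarse space, of degree $p$ and meshwidth $H$, satisfies $(Hk)^{2p}\rho\ll1$. Here $k$ is the wavenumber and $\rho$ is the norm of the solution operator. Their experiments suggest that this threshold cannot be relaxed.

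We prove that $O(1)$ iterations suffice if a subdomain solve precedes the first coarse solve. The result needs no bound on the growth of $\rho$, only finite regularity, and no gap between the fine and coarse meshwidths. We also obtain a $k$-independent convergence rate for subdomains of size comparable to $H$.

We then prove that the threshold is necessary. The fixed-point iteration converges uniformly in $k$ only if $(Hk)^{2p}\rho$ is bounded. On every quasi-uniform coarse mesh, GMRES needs, in the worst case and up to a logarithm, at least $k(Hk)^{2p}$ iterations.
\end{abstract}

\section{Context and informal statement of the main results}

A coarse space for the high-frequency Helmholtz equation has to transport waves across the whole domain, and one would like to know how small it can be. The wavenumber-explicit analyses of two-level Schwarz methods in \cite{HL,LXZZ,MASZ,GSh,GrS} use coarse spaces in which the Galerkin method is quasi-optimal, uniformly in $k$. For polynomials of fixed degree $p$ on a mesh of width $H$, this is the \emph{asymptotic regime} $(Hk)^p\rho\ll1$. The recent papers \cite{FGLW,FGLL} treat problem-adapted coarse spaces.

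The only result we know in the \emph{preasymptotic regime}
\[
\gamma:=(Hk)^{2p}\rho\ll1
\]
is that of Galkowski, Spence and Tournier \cite[Theorem 2.7]{GST}. It gives convergence in $O(\log k)$ iterations. It assumes that $\rho$ is polynomially bounded, that the problem is piecewise $C^\infty$, that the subdomains have absorbing layers of width $\gtrsim k^{-1}$, and that the fine meshwidth satisfies $h\ll H$. The experiments in \cite[\S3]{GST} show iteration counts that grow quickly once $\gamma\gg1$. Such deterioration is commonly explained through the phase error of the coarse grid, using Fourier analysis on uniform grids \cite{EEO,St}. We know of no earlier proof on general meshes.

This paper removes the logarithm and the assumptions just listed, and proves that the deterioration occurs.

\begin{informaltheorem}[Informal statement of Theorems \ref{t:upper}, \ref{t:fp} and \ref{t:gmres}]
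Let $Hk\ll1$, and let the subdomain problems be stable, with diameters and overlaps $\sim k^{-1}$.
\begin{itemize}
\item[(a)] Suppose that $\gamma\ll1$. For every fine space containing the coarse space, the hybrid iteration that performs the subdomain solves first is a contraction in $H^1_k$, with factor $\lesssim\gamma+(Hk)^p$.
\end{itemize}
Suppose now that $\gamma$ is arbitrary, the coarse mesh is quasi-uniform, $h\ll H$, and $(hk)^{2p}\rho\ll1$.
\begin{itemize}
\item[(b)] The fixed-point iteration converges geometrically, uniformly in $k$, only if $\gamma$ is bounded.
\item[(c)] If the medium is homogeneous in some ball, then for some data GMRES needs at least $ck(Hk)^{2p}/\log(2+\gamma)$ iterations.
\end{itemize}
\end{informaltheorem}

For nontrapping problems $\rho\sim k$, so the bound in (c) is $c\gamma/\log(2+\gamma)$. The GMRES count is then bounded if $\gamma$ is small and tends to infinity if $\gamma$ does.

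\section{Statement of the main results}

\subsection{Helmholtz problems}

Fix $p\geq1$, $k_0>0$ and $\Upsilon\geq1$, and let $k\geq k_0$.

\begin{assumption}\label{a:pde}
The domain $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is bounded. Its boundary and a closed, possibly empty, interface $\Gamma_p\Subset\Omega$ are $C^{p,1}$. The space $\cZ$ consists of the functions in $H^1(\Omega)$ that vanish on a fixed union of components of $\partial\Omega$, and
\[
a(u,v)=\ip{\tilde Ak^{-1}\nabla u}{k^{-1}\nabla v}-\tfrac i2\ip{\tilde b\cdot k^{-1}\nabla u}{v}+\tfrac i2\ip{\tilde bu}{k^{-1}\nabla v}-\ip{\tilde nu}{v}.
\]
The matrix $\tilde A$ is symmetric with $\Re\tilde A\geq\Upsilon^{-1}$. The coefficients are bounded by $\Upsilon$ in $C^{p-1,1}$ on each component of $\Omega\setminus\Gamma_p$. The operator $P:\cZ\to\cZ^*$ defined by $a$ is invertible.
\end{assumption}

After multiplication by a constant, this includes the problems of \cite{GST}: Dirichlet, Neumann and penetrable obstacles, with a radial perfectly matched layer (PML) or a complex absorbing potential.

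Let $\|v\|_D^2:=\|k^{-1}\nabla v\|^2_{L^2(D)}+\|v\|_{L^2(D)}^2$ be the squared $H^1_k(D)$ norm. We write $\|\cdot\|$ for $\|\cdot\|_\Omega$, and also for the induced dual and operator norms. Pairings are antilinear in the second argument. Set $\rho:=\|P^{-1}\|$ and $\cH^m:=H_k^m(\Omega\setminus\Gamma_p)$, where each derivative is weighted by $k^{-1}$. The constants $c,C>0$ depend only on $p,k_0,\Upsilon,\Omega$ and $\Gamma_p$, unless we say otherwise.

\subsection{The finite-element spaces and the subdomain problems}

\begin{assumption}\label{a:mesh}
The spaces $V_H\subset V_h\subset\cZ$ are Lagrange spaces of mapped polynomials of degree $p$ on nested, affine-conforming simplicial meshes of maximal widths $H\geq h$. Both meshes resolve $\partial\Omega\cup\Gamma_p$. The map $\mathcal F_T$ from the reference simplex to an element $T$ of diameter $h_T$ satisfies $|(D\mathcal F_T)^{-1}|\leq\Upsilon h_T^{-1}$ and $|\partial^\alpha\mathcal F_T|\leq\Upsilon h_T^{|\alpha|}$ for $1\leq|\alpha|\leq p+1$.
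\end{assumption}

Let $I_h,I_H$ be the nodal interpolants, and let $A:V_h\to V_h^*$ and $A_0:V_H\to V_H^*$ be the Galerkin operators of $a$. Put
\begin{gather*}
\eta:=(Hk)^p,\qquad\gamma:=\rho\eta^2,\qquad\eta_h:=(hk)^p,\qquad\gamma_h:=\rho\eta_h^2,\\
\dc v:=\min_{y\in V_H}\|v-y\|,\qquad Y:=\{r\in V_h^*:r|_{V_H}=0\}.
\end{gather*}

\begin{assumption}\label{a:sub}
Let $0<\delta\leq k^{-1}$. The subdomains $\Omega_\ell$ are unions of fine elements, and no point lies in more than $\Upsilon$ of them. The continuous functions $\chi_\ell$ sum to one, and $|\partial^\alpha\chi_\ell|\leq\Upsilon\delta^{-|\alpha|}$ on each coarse element for $|\alpha|\leq p+1$. The set $W_\ell:=\{x\in\Omega:d(x,\supp\chi_\ell)<\delta\}$ is contained in $\Omega_\ell$.

On $V_\ell:=\{v\in V_h:v=0\text{ outside }\Omega_\ell\}$ we are given a sesquilinear form $a_\ell$ whose operator $A_\ell$ is invertible, and $a_\ell(u,\phi)=a(u,\phi)$ whenever $\phi$ vanishes outside $W_\ell$.
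\end{assumption}

We measure local solutions in the norm
\[
\|v\|_{\delta,D}:=\|k^{-1}\nabla v\|_{L^2(D)}+(k\delta)^{-1}\|v\|_{L^2(D)},\qquad\|v\|_\delta:=\|v\|_{\delta,\Omega}.
\]
Let $\sigma$ be the least constant $\geq1$ such that
\begin{equation}\label{e:sigma}
\sum_\ell\|A_\ell^{-1}r\|_\delta^2\leq\sigma^2\|r\|^2\quad\text{for all }r\in V_h^*;
\end{equation}
restrictions of functionals to subspaces are left implicit. Let $\sigma_0\leq\sigma$ be defined in the same way using only $r\in Y$. Set
\[
\theta:=\sigma(H/\delta)^p,\qquad\theta_0:=\sigma_0(H/\delta)^p,\qquad\text{so that }\eta\leq\theta_0\leq\theta.
\]

\subsection{Definition of the preconditioners}

For $r\in V_h^*$ let $Lr:=\sum_\ell I_h(\chi_\ell A_\ell^{-1}r)$ and $B_0r:=A_0^{-1}r$. The errors left by these two solves are $F:=I-LA$ and $G:=I-B_0A$. The left preconditioner of \cite{GST}, and the one with the two solves in the opposite order, are
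\[
B_L^{-1}:=B_0+L(I-AB_0),\qquad B^{-1}:=L+B_0(I-AL).
\]
Thus $I-B_L^{-1}A=FG$ and $I-B^{-1}A=GF$. Since $G$ vanishes on $V_H$ and $\dc{Gv}=\dc v$, the two iterations induce the same map on $V_h/V_H$. The norms of its powers are
\[
\epsilon_K:=\sup\big\{\dc{(FG)^Kv}:v\in V_h,\ \dc v\leq1\big\}.
\]

\subsection{The main results}

\begin{theorem}[Convergence]\label{t:upper}
Under Assumptions \ref{a:pde}--\ref{a:sub} there are $c,C>0$ with the following property. If $\gamma\leq c$ and $H\leq c\delta$, then $A$ and $A_0$ are invertible and, with
\[
\epsilon:=C\big((Hk)^{2p}\rho+\sigma_0(H/\delta)^p\big),
\]
for all $K\geq1$ and $v\in V_h$ we have $\epsilon_K\leq\epsilon^K$ and
\begin{align}
\|(I-B^{-1}A)^K\|&\leq C\sigma(k\delta)^{-p}\epsilon^K,\label{e:main1}\\
\|(I-B_L^{-1}A)^Kv\|&\leq C\epsilon^K\eta^{-1}\dc v.\label{e:main2}
\end{align}
Furthermore, if $Au_h=f$, then
\begin{equation}\label{e:main3}
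\eta^{-1}\dc{u_h-Lf}\leq C\sigma(k\delta)^{-p}\|u_h\|,\qquad\eta^{-1}\dc{u_h}\leq C\big(\|u_h\|+\|f\|_{\cH^{p-1}}\big),
\end{equation}
where the second bound is for $f\in\cH^{p-1}$.
\end{theorem}

The remaining results do not require $\gamma$ to be small. They use the following assumption.

\begin{assumption}\label{a:low}
Assumptions \ref{a:pde}--\ref{a:sub} hold, the first two with one more derivative of the boundary, interface, coefficients and element maps. We have $|\tilde n|\geq\Upsilon^{-1}$, every coarse element has diameter at least $H/\Upsilon$, and $A_0$ is invertible. Finally, for a sufficiently small $c>0$,
\[
k^{-1}\leq c,\qquad H\leq c\delta,\qquad h\leq cH,\qquad\gamma_h\leq c.
\]
\end{assumption}

Some gap between $h$ and $H$ is needed for a lower bound, since $h=H$ gives a direct solver.

\begin{theorem}[Sharpness for the fixed-point iteration]\label{t:fp}
Under Assumption \ref{a:low}, if $\theta_0\leq1$ then
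\[
\sum_{K\geq1}\epsilon_K\geq c\gamma-C\theta_0.
\]
If also $\gamma\leq1$, then $\|I-B_L^{-1}A\|\geq c\rho\eta-C\sigma_0$.
\end{theorem}

\begin{theorem}[Bounds for Krylov methods]\label{t:gmres}
Let Assumption \ref{a:low} hold, with $k\delta\geq\Upsilon^{-1}$, $\operatorname{diam}\Omega_\ell\leq\Upsilon k^{-1}$ and $\sigma\leq\Upsilon$.

(i) Suppose that $\tilde A=I$, $\tilde b=0$ and $\tilde n=1$ on a ball of radius $\Upsilon^{-1}$ in $\Omega$. If
\begin{equation}\label{e:Krange}
1\leq K\leq\frac{c\,k(Hk)^{2p}}{\log(2+\gamma)},
\end{equation}
then there are nonzero $u,u'\in V_h$ and $r\in V_h^*$ such that, for every polynomial $q$ of degree at most $K$ with $q(0)=1$,
\[
\|q(B_L^{-1}A)u\|\geq c\|u\|,\qquad\|q(B^{-1}A)u'\|\geq c\|u'\|,\qquad\|q(AB^{-1})r\|\geq c\|r\|.
\]

(ii) Suppose that $\tilde A$ is real, $\tilde b=0$ and $\Im\tilde n\geq0$ in $\Omega$. Let $\beta>1$, and allow all constants to depend on $\beta$. Then there is a polynomial $q$ with $q(0)=1$,
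\[
\deg q\leq C\big[(1+\gamma)(1+\|A_0^{-1}\|\eta^2)\big]^\beta,\qquad\text{and}\qquad\|q(B^{-1}A)\|\leq\tfrac12.
\]
\end{theorem}

\subsection{Discussion of the results}

\paragraph{Comparison with \cite{GST}.}
Take $\delta\sim k^{-1}$ and uniformly stable subdomain problems, so that $\sigma\lesssim1$. Then $\epsilon\lesssim\gamma+\eta$, and \eqref{e:main1} reads $\|(I-B^{-1}A)^K\|\leq C\epsilon^K$. The fixed-point method, and GMRES in the $H^1_k$ inner product, therefore converge in a $k$-independent number of iterations. The bound in \cite{GST} carries a factor $1+\rho\eta$, which produces the logarithm, and its rate contains $(h/H)^p$. Theorem \ref{t:fp} shows that the factor $\rho\eta$ is really present in $\|I-B_L^{-1}A\|$.

By \eqref{e:main2} and \eqref{e:main3}, the logarithm disappears for $B_L^{-1}$ itself if the iteration is started from $Lf$. It also disappears from a zero initial guess if the data are $k$-oscillatory, meaning that $\|f\|_{\cH^{p-1}}\lesssim\|u_h\|$.

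Besides the assumptions mentioned in \S1, we drop the conormal conditions on $\chi_\ell$, the local quasi-uniformity of the meshes, and the regularity of $\partial\Omega_\ell$. Unlike \cite{GST}, we consider only $d\leq3$ and nodal interpolation.

\paragraph{Small subdomains.}
If $a_\ell=a$, $\operatorname{diam}\Omega_\ell\lesssim\delta$ and $k\delta\ll1$, then $\sigma\lesssim1$ by the Friedrichs inequality. Taking $\delta$ to be a large fixed multiple of $H$ gives $\epsilon\leq1/2$. With quasi-uniform meshes and $h\sim H$, each subdomain then has $O(1)$ unknowns, compared with at least $\rho^{d/2p}$ in \cite{GST}. The rate is independent of $k$, and so is the iteration count for $k$-oscillatory data. For arbitrary data the factor $(k\delta)^{-p}$ costs a logarithm.

\paragraph{Large subdomains.}
The hypotheses of \cite[Theorem 2.7]{GST} allow subdomains that contain many wavelengths. Let $\rho_{\rm sub}$ be the largest norm of a subdomain solution operator. Under those hypotheses, Appendix \ref{s:app} gives $\epsilon\lesssim(\rho+\rho_{\rm sub})\eta^2+\eta$.

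\paragraph{Sharpness.}
By Theorem \ref{t:fp}, a bound $\epsilon_K\leq C_0\mu^K$ with $C_0$ and $\mu<1$ independent of $k$ forces $\gamma$ to be bounded, for trapping and nontrapping problems alike. If $C\theta_0\leq\gamma\leq c$, then Theorems \ref{t:upper} and \ref{t:fp} together give $\epsilon_1\sim\gamma$. When $\delta\sim k^{-1}$ and $\sigma\lesssim1$, the condition $C\theta_0\leq\gamma$ says exactly that the coarse space is outside the asymptotic regime.

Theorem \ref{t:gmres}(i) bounds the error of every Krylov method built on these preconditioners, and also the GMRES residual. If the coarse mesh has a large fixed number of points per wavelength and $\rho$ is polynomially bounded, it gives at least $ck/\log k$ iterations.

Part (ii) covers complex absorbing potentials. If $\rho+\|A_0^{-1}\|\lesssim k$, the worst-case GMRES count for $B^{-1}A$ lies between $c\gamma/\log(2+\gamma)$ and $C(1+\gamma)^{2\beta}$. It is then bounded if and only if $\gamma$ is bounded.

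\paragraph{What is not proved.}
We do not determine the exact growth of the GMRES count between these two bounds. For trapping problems, our GMRES lower bound involves $k$ rather than $\rho$. The lower bounds assume an accurate fine mesh, and no result here covers Cartesian PMLs.

\subsection{Discussion of the ideas of the proofs}

After the subdomain solves, the error is a weighted sum of local discrete solutions of the homogeneous equation. For problem-adapted coarse spaces, this observation and the ordering $GF$ are used in \cite{HL,SMS,MASZ,FGLL}. We show, by local estimates in the style of Nitsche and Schatz \cite{NS}, that polynomials approximate this sum to full order, so that $\dc{Fv}\lesssim\eta\|v\|$. The preasymptotic bound of \cite{GS} is $\|Gv\|\lesssim(1+\rho\eta)\dc v$. The product of the two factors is $\eta+\gamma$, just as in the smoothing and approximation analysis of multigrid \cite{Ha}. The idea of working modulo the coarse space is taken from \cite{GST}.

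For the lower bounds we use the fact, due to Galkowski \cite{Ga}, that polynomials cannot approximate a wave better than to order $\eta$. A Combes--Thomas argument \cite{CT} then shows that certain resolvents of the preconditioned operator move information only over distances $\sim(k\eta^2)^{-1}$. This lets us construct a residual whose first $K$ Krylov iterates are almost orthogonal to a plane wave, although the residual itself is not.

\section{Functional-analytic set up}

From now on $H\leq c\delta$, so that in particular $Hk\leq c$.

\paragraph{Elliptic regularity.}
For $x_0\in\overline\Omega$ and $0<t\leq1$, let $D_t:=\{x\in\Omega:|x-x_0|<tc_1\delta\}$, and let $\cZ(D_t)$ consist of the functions in $\cZ$ that vanish outside $D_t$. By the Friedrichs inequality we can fix $c_1\leq1/2$ so that, on $\cZ(D_1)$, the form $a$ is uniformly coercive and $\|v\|_\delta\leq C\|v\|$. Put
\[
[u]_{m,D}:=\sum_{j=1}^{m+1}\delta^{j-1}\|k^{-1}\nabla^ju\|_{L^2(D\setminus\Gamma_p)}.
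\]
If $u\in\cZ$ satisfies $a(u,\phi)=\ip f\phi$ for all $\phi\in\cZ(D_{t'})$, then for $t<t'$ and $1\leq m\leq p$,
\begin{equation}\label{e:reg}
[u]_{m,D_t}\leq C_{t,t'}\big(\|u\|_{D_{t'}}+k\delta\|f\|_{H_k^{m-1}(D_{t'}\setminus\Gamma_p)}\big).
\end{equation}
This is local elliptic regularity \cite[Theorems 4.16, 4.18, 4.20]{Mc}, applied on balls rescaled to unit size. On balls away from the Dirichlet boundary one first subtracts the mean of $u$. Taking $\delta=k^{-1}$ and summing over a cover gives
\begin{equation}\label{e:greg}
\|u\|_{\cH^{m+1}}\leq C\big(\|u\|+\|Pu\|_{\cH^{m-1}}\big).
\end{equation}
Both bounds also hold for the adjoint form.

\paragraph{Interpolation.}
We use three standard consequences of scaling to the reference element (see \cite{Be,NS}). Let $1\leq m\leq p$ and $y\in V_h$, let $\phi$ be Lipschitz, and let $|\partial^\alpha\chi|\leq C\delta^{-|\alpha|}$ on $T$ for $|\alpha|\leq p+1$. Then
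\begin{align}
\|k^{-1}\nabla(I-I_h)u\|_{L^2(T)}+(kh_T)^{-1}\|(I-I_h)u\|_{L^2(T)}&\leq C(h/\delta)^m[u]_{m,T},\label{e:int}\\
\|(I-I_h)(\chi y)\|_{\delta,T}&\leq C(h/\delta)\|y\|_{\delta,T},\label{e:super}\\
\|I_h(\phi y)\|_T&\leq C\big(\|\phi\|_{L^\infty(T)}\|y\|_T+k^{-1}\|\nabla\phi\|_{L^\infty(T)}\|y\|_{L^2(T)}\big).\label{e:mult}
\end{align}
The same bounds hold on the coarse mesh. By the Leibniz rule, $[\chi u]_{m,T}\leq C([u]_{m,T}+\|u\|_{\delta,T})$. By \eqref{e:mult}, $\|L\|\leq C\sigma$ and $\|L|_Y\|\leq C\sigma_0$.

We also use the Scott--Zhang projection $J_H:\cZ\to V_H$ \cite{SZ}. On a coarse element $T$, the function $J_Hv$ depends only on the values of $v$ on the patch $\omega_T$ of neighbouring elements, and
\begin{equation}\label{e:SZ}
\|(I-J_H)v\|_T\leq C\min_{y\in V_H}\|v-y\|_{\omega_T}.
\end{equation}

\paragraph{A coercive modification.}
Following \cite{GS}, we add a smoothing operator to $a$. Here a mollifier suffices. Let $S_\varepsilon v$ be the convolution of the zero extension of $v$ with an even mollifier of width $\varepsilon/k$. The trace inequality in a boundary strip gives $\|v-S_\varepsilon v\|_{L^2(\Omega)}\leq C\varepsilon^{1/2}\|v\|$. By G\aa rding's inequality, $\Re a(v,v)\geq c\|v\|^2-C_G\|v\|_{L^2}^2$. Hence, for a small fixed $\varepsilon$ and $S:=C_GS_\varepsilon$, the form $a_S:=a+\ip{S\cdot}\cdot$ is uniformly coercive. The operator $S$ is self-adjoint and uniformly bounded from $L^2$ to each $\cH^m$.

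Let $P_S$ and $A_S$ be the operators of $a_S$ on $\cZ$ and $V_h$, and set $Z:=A_S^{-1}S$. By \eqref{e:greg}, $P_S^{-1}:\cH^{m-1}\to\cH^{m+1}$ is uniformly bounded. With \eqref{e:int} and C\'ea's lemma, this gives
\begin{equation}\label{e:smooth}
\dc{P_S^{-1}f}+\dc{A_S^{-1}f}\leq C\eta\|f\|_{\cH^{p-1}},\qquad\text{and so}\qquad\dc{Zv}\leq C\eta\|v\|.
\end{equation}
Since $v=P_S^{-1}Pv+P_S^{-1}Sv$ on $\cZ$ and $v=A_S^{-1}Av+Zv$ on $V_h$,
\begin{equation}\label{e:ell}
\dc v\leq C(\|Pv\|+\eta\|v\|)\quad(v\in\cZ),\qquad\dc v\leq C(\|Av\|+\eta\|v\|)\quad(v\in V_h).
\end{equation}
These bounds hold for the adjoint too, and they do not use the invertibility of $P$.

\section{Preasymptotic analysis of the coarse problem}

The bound on $\|Gv\|$ in the next lemma is from \cite{GS}. We include a proof because we also need to bound the residual.

\begin{lemma}\label{l:coarse}
If $v\in\cZ$ and $a(v,y)=0$ for all $y\in V_H$, then
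\begin{equation}\label{e:orth}
\|Pv\|\leq C(\dc v+\eta\|v\|),\qquad\|v\|\leq C(1+\rho\eta)\|Pv\|.
\end{equation}
If $\gamma\leq c$, then $A_0$ is invertible, and the Galerkin error $Gv:=v-A_0^{-1}Pv$ of any $v\in\cZ$ satisfies
\begin{equation}\label{e:G}
\|Gv\|\leq C(1+\rho\eta)\dc v,\qquad\|PGv\|\leq C\dc v.
\end{equation}
\end{lemma}

\begin{proof}
Given $\phi\in\cZ$, choose $\psi\in\phi+V_H$ with $a_S(y,\psi)=0$ for all $y\in V_H$. Then $\|\psi\|\leq C\|\phi\|$ and
\[
|a(v,\phi)|=|a(v,\psi)|=|a_S(v-P_S^{-1}Sv,\psi)|\leq C\big(\dc v+\dc{P_S^{-1}Sv}\big)\|\phi\|.
\]
The first bound in \eqref{e:orth} follows from \eqref{e:smooth}. Next, for $g\in\cZ^*$ let $z=(P^*)^{-1}g$. By \eqref{e:ell}, $\dc z\leq C(1+\rho\eta)\|g\|$. Since $|\ip gv|=|a(v,z)|\leq\|Pv\|\dc z$, the second bound follows.

Together these give $\|v\|\leq C(1+\rho\eta)\dc v+C(\eta+\gamma)\|v\|$, and the last term can be absorbed if $\gamma\leq c$. In that case $v\in V_H$ forces $v=0$, so $A_0$ is invertible, and \eqref{e:G} follows.
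\end{proof}

The lemma also applies with $V_h$ in place of $V_H$. Thus $A$ is invertible if $\gamma_h\leq c$, and by \eqref{e:G} and \eqref{e:ell},
\[
\|P^{-1}f-A^{-1}f\|\leq C(1+\rho\eta_h)^2\|f\|\leq C(1+\rho\gamma_h)\|f\|.
\]
Since $\rho\geq c$, we obtain
\begin{equation}\label{e:rhoh}
c\rho-C\leq\|A^{-1}\|\leq C\rho.
\end{equation}
For $z=(A^*)^{-1}g$ with $\|g\|=1$, we therefore have $\|z\|\leq C\rho$ and $\dc z\leq C(1+\rho\eta)$. By duality, $\|A^{-1}r\|\leq C(1+\rho\eta)\|r\|+C\rho\|r|_{V_H}\|$. Combined with \eqref{e:ell}, this shows that for $\gamma_h\leq c$ and any $\gamma$,
\begin{equation}\label{e:fine}
\eta\|A^{-1}r\|+\dc{A^{-1}r}\leq C(1+\gamma)\big(\|r\|+\eta^{-1}\|r|_{V_H}\|\big),\qquad r\in V_h^*.
\end{equation}

\section{FEM analysis of the subdomain problems}

\begin{lemma}[Local discrete solutions are close to regular functions]\label{l:local}
Let $w\in V_h$ and $f\in\cH^{p-1}$ satisfy $a(w,\phi)=\ip f\phi$ for all $\phi\in V_h\cap\cZ(D_1)$. Set $\cM:=\|w\|_{D_1}+\|f\|_{H^{p-1}_k(D_1\setminus\Gamma_p)}$. Then there is $u\in\cZ$ with
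\[
[u]_{p,D_{1/3}}\leq C\cM,\qquad\|w-u\|_\delta\leq C(h/\delta)^p\cM.
\]
\end{lemma}

\begin{proof}
Let $\varepsilon:=h/\delta$ and $g:=Pw-f$, and let $\nu(t)$ be the norm of $g$ on $\cZ(D_t)$. Then $\nu(1)\leq C\cM$. We claim that, for fixed $t<t'\leq1$,
\begin{equation}\label{e:claim}
\nu(t)\leq C\varepsilon^p\cM+C\varepsilon^{1/2}\nu(t').
\end{equation}
Applying this $2p$ times gives $\nu(1/2)\leq C\varepsilon^p\cM$. Let $e\in\cZ(D_{1/2})$ solve $a(e,\cdot)=g$ on $\cZ(D_{1/2})$. By coercivity and \eqref{e:reg}, $u:=w-e$ has the required properties.

To prove \eqref{e:claim}, fix $t<t_1<t_2<t_3<t_4<t'$. Choose smooth cutoffs at scale $\delta$: one, $\xi$, equal to one on $D_t$ and vanishing outside $D_{t_1}$, and another, $\zeta$, equal to one on $D_{t_3}$ and vanishing outside $D_{t_4}$. Let $e\in\cZ(D_1)$ solve $a(e,\phi)=\ip g{\zeta\phi}$ for all $\phi\in\cZ(D_1)$. Then $\|e\|\leq C\nu(t')$.

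Let $z\in\cZ(D_1)$ solve $a(\phi,z)=\ip\phi e$ on the same space. By coercivity and \eqref{e:reg}, $\|z\|_\delta+[z]_{1,D_{t_4}}\leq Ck\delta\|e\|_{L^2}$. Since $g$ annihilates $I_h(\zeta z)$, \eqref{e:int} gives
\[
\|e\|_{L^2}^2=\ip g{(I-I_h)(\zeta z)}\leq C\nu(t')\,\varepsilon k\delta\|e\|_{L^2}.
\]

The function $u:=w-e$ solves $Pu=f$ in $D_{t_3}$. On $D_{t_2}$, put $y:=w-I_hu=e+(I-I_h)u$, and let $\cN:=\nu(t')+\varepsilon^p\cM$. By \eqref{e:reg}, \eqref{e:int} and the bounds on $e$,
\[
\|y-e\|_{D_{t_2}}\leq C\varepsilon^p\cM,\qquad\|y\|_{\delta,D_{t_2}}\leq C\cN,\qquad(k\delta)^{-1}\|y\|_{L^2(D_{t_2})}\leq C\varepsilon\cN.
\]
Every term of $a(\xi y,\xi y)-a(y,\xi^2y)$ contains a factor $yk^{-1}\nabla\xi$, so this difference is at most $C\varepsilon\cN^2$ in modulus. Also $a(e,I_h(\xi^2y))=\ip g{I_h(\xi^2y)}=0$. Hence, by coercivity and \eqref{e:super},
\begin{align*}
c\|\xi y\|^2&\leq C\varepsilon\cN^2+|a(y,(I-I_h)(\xi^2y))|+|a(y-e,I_h(\xi^2y))|\\
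&\leq C\varepsilon\cN^2+C\varepsilon^p\cM\big(\|\xi y\|+\varepsilon\cN\big).
\end{align*}
Thus $\|\xi y\|\leq C(\varepsilon^{1/2}\cN+\varepsilon^p\cM)$. Since $\nu(t)\leq C\|e\|_{D_t}\leq C(\|\xi y\|+\varepsilon^p\cM)$, the claim follows.
\end{proof}

\begin{lemma}[The one-level method inverts $A_S$ modulo the coarse space]\label{l:param}
For $r\in V_h^*$,
\[
\dc{A_S^{-1}r-Lr}\leq C\theta\|r\|.
\]
If $r\in Y$, then $\theta$ can be replaced by $\theta_0$.
\end{lemma}

\begin{proof}
Let $w_0:=A_S^{-1}r$, $w_\ell:=A_\ell^{-1}r$ and $y:=w_0-Lr$. Fix a ball $D_1$, and let $\mathcal J$ be the set of $\ell$ for which $\supp\chi_\ell$ meets $D_1$. For these $\ell$ we have $D_1\subset W_\ell$, so $\#\mathcal J\leq\Upsilon$. Choose $j\in\mathcal J$. Because the $\chi_\ell$ sum to one,
\[
y=(w_0-w_j)+\sum_{\ell\in\mathcal J}I_h\big(\chi_\ell(w_j-w_\ell)\big)\quad\text{on }D_{1/2}.
\]
Lemma \ref{l:local} applies to $w_0-w_j$ with $f=-Sw_0$, and to $w_j-w_\ell$ with $f=0$. Call the resulting functions $u_0$ and $u_\ell$, and set
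\[
U:=u_0+\sum_{\ell\in\mathcal J}\chi_\ell u_\ell,\qquad\cM:=\|w_0\|_{D_1}+\|Sw_0\|_{H_k^{p-1}(D_1\setminus\Gamma_p)}+\sum_{\ell\in\mathcal J}\|w_\ell\|_{\delta,D_1}.
\]
We have
\[
I_h\big(\chi_\ell(w_j-w_\ell)\big)-\chi_\ell u_\ell=I_h\big(\chi_\ell(w_j-w_\ell-I_hu_\ell)\big)-(I-I_h)(\chi_\ell u_\ell).
\]
So \eqref{e:mult}, \eqref{e:int} and the Leibniz rule give $\|y-U\|_{D_{1/4}}\leq C(h/\delta)^p\cM$. The same tools on the coarse mesh give $\|U-I_HU\|_{D_{1/4}}\leq C(H/\delta)^p\cM$. By \eqref{e:SZ},
\[
\|(I-J_H)y\|_{D_{1/8}}\leq C(H/\delta)^p\cM.
\]
Cover $\Omega$ by sets $D_{1/8}$ such that the corresponding sets $D_1$ have bounded overlap. Squaring, summing and using \eqref{e:sigma} proves the result.
\end{proof}

\section{Proof of Theorem \ref{t:upper}}

For $v\in V_h$ we have the identity
\begin{equation}\label{e:F}
Fv=Zv+(A_S^{-1}-L)Av.
\end{equation}
By \eqref{e:smooth} and Lemma \ref{l:param},
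\begin{equation}\label{e:Fb}
\dc{Fv}\leq C\eta\|v\|+C\theta\|Av\|\leq C\theta\|v\|,
\end{equation}
and in the first inequality $\theta$ can be replaced by $\theta_0$ if $Av\in Y$. Since $AGv\in Y$, \eqref{e:G} gives
\[
\dc{FGv}\leq C\big(\eta(1+\rho\eta)+\theta_0\big)\dc v\leq\epsilon\dc v.
\]
Therefore $\epsilon_K\leq\epsilon^K$. Writing $(GF)^K=G(FG)^{K-1}F$, we obtain
\[
\|(GF)^K\|\leq C(1+\rho\eta)\epsilon^{K-1}\theta=C\sigma(k\delta)^{-p}(\eta+\gamma)\epsilon^{K-1},
\]
which proves \eqref{e:main1}.

Next, $\|FGv\|\leq\|Gv\|+\|LAGv\|\leq C(1+\rho\eta+\sigma_0)\dc v\leq C\epsilon\eta^{-1}\dc v$. Applying this to $(FG)^{K-1}v$ proves \eqref{e:main2}. The first bound in \eqref{e:main3} is \eqref{e:Fb}, because $u_h-Lf=Fu_h$. The second follows from \eqref{e:smooth}, because $u_h=A_S^{-1}(f+Su_h)$.\qed

\section{Proof of Theorem \ref{t:fp}}

Assumption \ref{a:low} is in force in this section and the next. The following lemma is a discrete variant of the lower bounds in \cite{Ga}.

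\begin{lemma}\label{l:inverse}
For $v\in V_h$ we have $\eta\|v\|\leq C(\dc{Zv}+\eta\|Av\|)$, and therefore
\begin{equation}\label{e:inverse}
\eta\|v\|\leq C(\dc v+\|Av\|).
\end{equation}
The same is true for the adjoint. Neither $\rho$ nor the invertibility of $A$ or $A_0$ is used.
\end{lemma}

\begin{proof}
On the reference simplex, $|\hat u|_{H^{p+1}}\leq C(|\hat u-\hat y|_{H^1}+|\hat u|_{H^{p+2}})$ for every polynomial $\hat y$ of degree $p$. Map this to a coarse element $T$, whose diameter is comparable to $H$. For every $y\in V_H$ we get
\begin{equation}\label{e:elem}
\|k^{-p-1}\nabla^{p+1}u\|_{L^2(T)}\leq C\eta^{-1}\|u-y\|_T+C(Hk+k^{-1})\|u\|_{H_k^{p+2}(T)}.
\end{equation}
Take $u:=P_S^{-1}Sv$. The extra derivative in Assumption \ref{a:low} gives $\|u\|_{\cH^{p+2}}\leq C\|v\|$. By C\'ea's lemma $\|u-Zv\|\leq C\eta_h\|v\|$, and so $\|u-v\|\leq C(\|Av\|+\eta_h\|v\|)$.

Solving the equation $Pu=S(v-u)$ for the term $\tilde nu$ gives
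\[
\|u\|\leq C\big(\|k^{-1}\nabla u\|_{L^2}+\|k^{-2}\nabla^2u\|_{L^2(\Omega\setminus\Gamma_p)}+k^{-1}\|u\|_{L^2}+\|u-v\|\big).
\]
For large $k$, the Gagliardo--Nirenberg inequality on each component of $\Omega\setminus\Gamma_p$ turns this into $\|u\|\leq C(\|k^{-p-1}\nabla^{p+1}u\|_{L^2(\Omega\setminus\Gamma_p)}+\|u-v\|)$. With \eqref{e:elem} we conclude that
\[
\|v\|\leq C\big(\eta^{-1}\dc{Zv}+\|Av\|\big)+C\big((h/H)^p+Hk+k^{-1}\big)\|v\|,
\]
and the last term can be absorbed. Finally, $\dc{Zv}\leq\dc v+C\|Av\|$.
\end{proof}

Let $\pi:V_h\to V_h/V_H$ be the quotient map. The quotient norm is $\dc\cdot$, and $Y$ is the dual of the quotient. Define $E\pi v:=\pi FGv$, so that $\epsilon_K=\|E^K\|$, and
\[
\cG,\cL:Y\to V_h/V_H,\qquad\cG r:=\pi A^{-1}r,\qquad\cL r:=\pi Lr.
\]
If $r\in Y$, then $GA^{-1}r=A^{-1}r$. Hence $\cG$ is invertible, with $\cG^{-1}\pi v=AGv$, and
\begin{equation}\label{e:pencil}
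I-E=\cL\cG^{-1},\qquad AB^{-1}|_Y=\cG^{-1}\cL=:M.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:fp}]
Choose $g\in V_h^*$ with $\|g\|=1$ such that $z:=(A^*)^{-1}g$ has norm $\|A^{-1}\|$. By \eqref{e:inverse} and \eqref{e:rhoh}, $\dc z\geq c\rho\eta-C$. Choose $r\in Y$ with $\|r\|=1$ and $\ip rz=\dc z$. Then $v:=A^{-1}r$ satisfies $\|v\|\geq|\ip gv|\geq c\rho\eta-C$. By \eqref{e:F} and Lemmas \ref{l:param} and \ref{l:inverse},
\[
\dc{Fv}\geq\dc{Zv}-C\theta_0\geq c\gamma-C\theta_0.
\]
We may assume that $\sum_K\epsilon_K<\infty$. Then \eqref{e:pencil} gives $\pi Fv=E\cG r=\sum_{K\geq1}E^K\cL r$. By Lemma \ref{l:param}, $\|\cL\|\leq C(1+\theta_0)\leq C$, and the first assertion follows.

If $\gamma\leq1$, then $\dc v\leq C$ by \eqref{e:fine}. So there is $v'\in v+V_H$ with $\|v'\|\leq C$. Since $FGv'=v-Lr$, the second assertion follows.
\end{proof}

\section{Proof of Theorem \ref{t:gmres}}

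Under the hypotheses of the theorem, $\theta\leq C\eta$ and $\|L\|\leq C$. Put $\kappa:=2+\gamma$.

\subsection{Locality and positivity}

From now on, a real function $\phi$ acts on $V_h$ and on $V_H$ by multiplying nodal values. It acts on their duals by $\ip{\phi r}v:=\ip r{\phi v}$. These actions are diagonal, so they commute with each other. Let $\iota:V_H\to V_h$ be the inclusion.

\begin{lemma}\label{l:comm}
Let $X$ be $\iota$, $\iota^*$, $L$, $L^*$, or the Galerkin operator on $V_h$ of a form as in Assumption \ref{a:pde}. If $\|\nabla\phi\|_{L^\infty}\leq k$, then
\[
\|[X,\phi]\|+\|e^\phi Xe^{-\phi}-X\|\leq Ck^{-1}\|\nabla\phi\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
The form is a sum over fine elements, $\|\iota y\|^2$ is a sum over coarse elements, and $L$ is a sum over subdomains. Each of these sets has diameter at most $C/k$. In each term we may subtract a constant from $\phi$, and so assume that $\phi$ vanishes at a point of the set. By \eqref{e:mult}, the multipliers $\phi$ and $e^{\pm\phi}-1$ then have norm at most $Ck^{-1}\|\nabla\phi\|_{L^\infty}$ on that set. Now sum the terms. For $L$ we use that $\|A_\ell^{-1}\|\leq\sigma$ and that $\sum_\ell\|r|_{V_\ell}\|^2\leq\Upsilon\|r\|^2$.
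\end{proof}

\begin{lemma}\label{l:pos}
Let $\psi$ be real with $\|\psi\|_{W^{1,\infty}}\leq C$, let $r\in Y$, and let $w:=A_S^{-1}r$. Then
\[
\ip{\psi r}{L\psi r}=\int_\Omega\psi^2\,\tilde Ak^{-1}\nabla w\cdot\overline{k^{-1}\nabla w}+O\big((Hk+k^{-1})\|r\|^2\big).
\]
Moreover $\Re\ip r{Lr}\geq c\|r\|^2$. Consequently $\|\cL^{-1}\|\leq C$, and $N:=M^{-1}=\cL^{-1}\cG$ satisfies $\|N\|\leq C\kappa$.
\end{lemma}

\begin{proof}
Since $a_S(w,\cdot)$ vanishes on $V_H$, the Aubin--Nitsche argument gives $\|w\|_{L^2}\leq CHk\|w\|$. Also $\|w\|\sim\|r\|$. By Lemma \ref{l:param}, $Lr=w+y+O(\eta\|r\|)$ for some $y\in V_H$ with $\|y\|\leq C\|r\|$.

By Lemma \ref{l:comm}, $\|[L,\psi]\|\leq C/k$ and $\dc{\psi^2\iota y}\leq C\|y\|/k$. Up to the stated error, $\ip{\psi r}{L\psi r}$ therefore equals $a_S(w,I_h(\psi^2w))$. By \eqref{e:mult}, removing $I_h$ costs $O(k^{-1}\|r\|^2)$. Each lower-order term contains a factor $\|w\|_{L^2}$. This proves the formula.

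Taking $\psi=1$ gives the lower bound, and hence $\dc{Lr}\geq c\|r\|$. The bound on $N$ then follows from \eqref{e:fine}.
\end{proof}

We also record a resolvent estimate. Let $(M-\lambda)r=r'$, and put $x:=Mr=\lambda r+r'$ and $v:=A^{-1}x$. Pairing $\cG x=\cL r$ with $x$ gives
\[
\lambda\ip x{Lx}=|\lambda|^2a(v,v)+\lambda\ip x{Lr'}.
\]
Suppose that $\Im a(v,v)\leq0$ on $V_h$ and that $\Im(\lambda\ip x{Lx})\geq c|\lambda|\|x\|^2$ on $Y$. Taking imaginary parts gives $\|x\|\leq C\|r'\|$, and so
\begin{equation}\label{e:res}
\|(M-\lambda)^{-1}\|\leq C|\lambda|^{-1}.
\end{equation}
The same conclusion holds with the signs of both imaginary parts reversed.

\subsection{An auxiliary self-adjoint problem}

We work under the hypotheses of Part (i). By \eqref{e:Krange} we may assume that $k\eta^2\geq1$. Let $O_1\subset\dots\subset O_6$ be concentric balls of radii $j/(6\Upsilon)$, $j=1,\dots,6$, with $O_6$ the ball in the theorem. Fix smooth functions $\varphi,\xi$ with values in $[0,1]$ such that
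\[
\varphi=0\text{ on }O_2,\qquad\varphi=1\text{ outside }O_3,\qquad\xi=1\text{ on }O_4,\qquad\supp\xi\subset O_5.
\]
Let $\omega:=c_2k\eta^2$, where $c_2>0$ is fixed in Lemma \ref{l:CT}. Define
\[
a^\sharp(u,v):=k^{-2}\ip{\nabla u}{\nabla v}-(1+s)\ip uv,\qquad L^\sharp:=\tfrac12(L+L^*)+\tfrac12\xi(L-L^*)\xi.
\]
Here $s\in[0,k^{-1}e^{-\omega}]$ is chosen so that the Galerkin operators of $a^\sharp$ on $V_h$ and $V_H$ are invertible. Define $A^\sharp,\cG^\sharp,\cL^\sharp,M^\sharp$ as before, using $a^\sharp$ and $L^\sharp$. The bounds \eqref{e:ell} and \eqref{e:inverse} hold for $A^\sharp$, and Lemma \ref{l:comm} holds for $A^\sharp$ and $L^\sharp$.

We have $\ip r{L^\sharp r}=\Re\ip r{Lr}+i\Im\ip{\xi r}{L\xi r}$, and $\tilde A=I$ on $\supp\xi$. Lemma \ref{l:pos} therefore gives
\begin{equation}\label{e:sector}
\Re\ip r{L^\sharp r}\geq c\|r\|^2,\qquad|\arg\ip r{L^\sharp r}|\leq\pi/12,\qquad r\in Y.
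\end{equation}
Since $a^\sharp$ is Hermitian, \eqref{e:res} holds for $M^\sharp$ whenever $|\Im\lambda|\geq|\lambda|/2$. In particular the operators
\[
J_\pm:=(I\pm iM^\sharp)^{-1}=I\mp iM^\sharp J_\pm
\]
are uniformly bounded. Moreover $\|((M^\sharp)^2-\zeta)^{-1}\|\leq C/|\zeta|$ for $|\arg\zeta|\geq\pi/3$. The usual contour integral for an analytic semigroup then gives $\|e^{-t(M^\sharp)^2}\|\leq C$ for $t\geq0$. Hence
\begin{equation}\label{e:power}
\|(J_+J_-)^m\|=\bigg\|\int_0^\infty\frac{t^{m-1}e^{-t}}{(m-1)!}e^{-t(M^\sharp)^2}\,dt\bigg\|\leq C\quad\text{for all }m\geq1.
\end{equation}

For $x\in Y$ set
\[
\|x\|_\omega:=\|e^{\omega\varphi}x\|+\eta\|e^{\omega\varphi}(A^\sharp)^{-1}x\|.
\]

\begin{lemma}[Exponential decay]\label{l:CT}
If $c_2$ is small enough, then $\|M^\sharp J_\pm r\|_\omega\leq C\|e^{\omega\varphi}r\|$ for all $r\in Y$.
\end{lemma}

\begin{proof}
Define $\mathbb A_\pm:V_h\times V_h^*\times V_H\to V_h^*\times V_H^*\times V_h$ by
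\[
\mathbb A_\pm(v,x,y)=(f_1,f_2,f_3):=\big(A^\sharp v-x,\ \iota^*x,\ v\pm iL^\sharp x-\iota y\big).
\]
Give the two spaces the norms
\[
\mathfrak n:=\eta\|v\|+\|x\|+\eta\|y\|,\qquad\mathfrak m:=\eta^{-1}\|f_1\|+\eta^{-1}\|f_2\|+\|f_3\|.
\]
Both $\dc v$ and $\|A^\sharp v\|$ are at most $C(\|x\|+\mathfrak m)$. So \eqref{e:inverse} and the third equation give $\mathfrak n\leq C(\|x\|+\mathfrak m)$. Next,
\[
\ip x{f_3}=a^\sharp(v,v)-\ip{f_1}v\mp i\ip x{L^\sharp x}-\ip{f_2}y,
\]
and taking imaginary parts gives $|\Re\ip x{L^\sharp x}|\leq\mathfrak{mn}$. The distance from $x$ to $Y$ is $\|f_2\|$, so by \eqref{e:sector}, $c\|x\|^2\leq\mathfrak{mn}+C\mathfrak m^2$. Thus $\mathfrak n\leq C\mathfrak m$. The two spaces have the same dimension, so $\|\mathbb A_\pm^{-1}\|\leq C$.

In these norms, Lemma \ref{l:comm} gives
\[
\|e^{\omega\varphi}\mathbb A_\pm e^{-\omega\varphi}-\mathbb A_\pm\|\leq C\eta^{-2}\omega/k=Cc_2.
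\]
For small $c_2$, a Neumann series shows that $\|e^{\omega\varphi}\mathbb A_\pm^{-1}e^{-\omega\varphi}\|\leq C$.

Finally, $x:=M^\sharp J_\pm r$ satisfies $\cG^\sharp x=\cL^\sharp(r\mp ix)$. This means that $\mathbb A_\pm((A^\sharp)^{-1}x,x,y)=(0,0,L^\sharp r)$ for some $y\in V_H$. Since $\|e^{\omega\varphi}L^\sharp r\|\leq C\|e^{\omega\varphi}r\|$, the lemma follows.
\end{proof}

\subsection{Comparison with the original problem}

Let $z_0(x):=\xi(x)e^{ikx_1}$, and let $z\in V_h$ satisfy $a(v,z)=a(v,z_0)$ for all $v\in V_h$. Since $P^*z_0$ is $O(k^{-1})$ and is supported where $\nabla\xi\neq0$,
\begin{equation}\label{e:z}
|a(v,z)|\leq Ck^{-1}\|v\|_{L^2(O_5\setminus O_4)},\qquad v\in V_h.
\end{equation}
Lemma \ref{l:coarse}, applied to $V_h$ and the adjoint, gives $\|z-z_0\|\leq C(\eta_h+\gamma_h)$ and $\|P^*(z-z_0)\|\leq C\eta_h$. By \eqref{e:ell},
\[
\dc{z-z_0}\leq C\big((h/H)^p+\gamma_h\big)\eta.
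\]
We have $\dc{z_0}\leq C\eta$, and \eqref{e:elem} gives $\|(I-J_H)z_0\|_{O_1}\geq c\eta$. By Assumption \ref{a:low} and \eqref{e:SZ}, both bounds remain true for $z$. Define a functional $\Lambda$ on $Y$ and an element $r_0\in Y$ by
\[
\Lambda(x):=\eta^{-1}\ip xz,\qquad\ip{r_0}v:=\frac{\big((I-J_H)z,(I-J_H)v\big)_{H^1_k(O_1)}}{\|(I-J_H)z\|_{O_1}}.
\]
Then
\begin{equation}\label{e:r0}
\|\Lambda\|\leq C,\qquad\|r_0\|\leq C,\qquad e^{\omega\varphi}r_0=r_0,\qquad\Lambda(r_0)\geq c.
\end{equation}

\begin{lemma}\label{l:transfer}
For $x\in Y$,
\[
\|(\cL-\cL^\sharp)x\|\leq Ce^{-\omega}\|e^{\omega\varphi}x\|,\qquad\|(\cG-\cG^\sharp)x\|+|\Lambda(x)|\leq C\kappa e^{-\omega}\|x\|_\omega.
\]
\end{lemma}

\begin{proof}
Let $X$ be one of $L-L^\sharp$, $1-\xi$, $[A^\sharp,\xi]$ and $[\iota^*,\xi]$. The matrix of $X$ involves only nodes within distance $C/k$ of $\supp(1-\xi)$, and there $\varphi=1$. Hence $X=e^{-\omega}Xe^{\omega\varphi}$. This proves the first bound.

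Now let $\|x\|_\omega=1$ and $v:=(A^\sharp)^{-1}x$, and set
\[
f:=x-A\xi v=(1-\xi)x-[A^\sharp,\xi]v-(A-A^\sharp)\xi v.
\]
By Lemma \ref{l:comm} and the choice of $s$, the last two terms have norm at most $Ce^{-\omega}/(k\eta)\leq C\eta e^{-\omega}$. The first term has norm at most $Ce^{-\omega}$. Its restriction to $V_H$ is $-[\iota^*,\xi]x$, which has norm at most $Ce^{-\omega}/k\leq C\eta e^{-\omega}$. So \eqref{e:fine} gives
\[
\eta\|A^{-1}f\|+\dc{A^{-1}f}\leq C\kappa e^{-\omega}.
\]
Also $A^\sharp(1-\xi)v=(1-\xi)x-[A^\sharp,\xi]v$, so $\dc{(1-\xi)v}\leq Ce^{-\omega}$ by \eqref{e:ell}. Since $A^{-1}x=\xi v+A^{-1}f$, this proves the bound on $(\cG-\cG^\sharp)x$.

Finally, $\Lambda(x)=\eta^{-1}a(\xi v+A^{-1}f,z)$. On $O_5\setminus O_4$ we have $v=e^{-\omega}e^{\omega\varphi}v$. By \eqref{e:z}, $|\Lambda(x)|\leq C(k\eta^2)^{-1}\kappa e^{-\omega}\leq C\kappa e^{-\omega}$.
\end{proof}

\subsection{End of the proof of Part (i)}

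\paragraph{A long Krylov sequence that $\Lambda$ does not see.}
Let $m:=K+1$ and
\[
x_j:=(M^\sharp)^j(J_+J_-)^mr_0=(M^\sharp J_+)^jJ_+^{m-j}J_-^mr_0,\qquad0\leq j\leq m.
\]
By \eqref{e:power}, $\|x_0\|+\|x_1\|\leq C$. Each of $x_0-r_0,x_1,\dots,x_m$ is obtained by applying to $r_0$ a polynomial in $M^\sharp J_+$ and $M^\sharp J_-$. This polynomial has no constant term, has degree at most $2m$, and has coefficients whose moduli sum to at most $4^m$. By Lemma \ref{l:CT},
\[
\|x_0-r_0\|_\omega+\max_{1\leq j\leq m}\|x_j\|_\omega\leq C^m.
\]
Since $\cG^\sharp x_{j+1}=\cL^\sharp x_j$,
\[
\cL(Nx_{j+1}-x_j)=(\cG-\cG^\sharp)x_{j+1}-(\cL-\cL^\sharp)x_j.
\]
So Lemmas \ref{l:pos} and \ref{l:transfer} give $\|Nx_{j+1}-x_j\|\leq C^m\kappa e^{-\omega}$.

Define $r:=N^mx_m$. For $0\leq j\leq m$,
\[
M^jr-x_j=\sum_{i=j}^{m-1}N^{i-j}(Nx_{i+1}-x_i),
\]
and this has norm at most $(C\kappa)^me^{-\omega}$. If $c$ in \eqref{e:Krange} is small enough, then $(C\kappa)^{2m}e^{-\omega}$ is as small as we wish, for any fixed $C$. Using Lemma \ref{l:transfer} and \eqref{e:r0}, we obtain
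\begin{equation}\label{e:chain}
\|r\|+\|Mr\|\leq C,\qquad|\Lambda(r)|\geq c,\qquad|\Lambda(M^jr)|\leq\varsigma:=(C\kappa)^me^{-\omega}\quad(1\leq j\leq m).
\end{equation}

\paragraph{Control of the polynomial.}
Let $q(\lambda)=\sum_{j=0}^mq_j\lambda^j$ with $q_0=1$. The coefficients $q_j$ may be large, so \eqref{e:chain} does not by itself bound $q(M)r$ from below. Let $t_0:=c/\kappa\leq1$ and $\mu:=\max_{|t|\leq t_0}|q(t)|\geq1$. By Cauchy's estimates, $\sum_j|q_j|\leq(m+1)t_0^{-m}\mu$.

Since $\|N\|\leq C\kappa$, we can choose the constant in $t_0$ so that, for $|t|\leq t_0$,
\[
\|(I-tN)^{-1}\|\leq2,\qquad|\Lambda((I-tN)^{-1}r)|\geq\tfrac12|\Lambda(r)|.
\]
Because $(I-tN)^{-1}=M(M-t)^{-1}$,
\[
q(t)(I-tN)^{-1}r=(I-tN)^{-1}q(M)r-\sum_{j=1}^mq_j\sum_{i=1}^jt^{j-i}M^ir.
\]
Apply $\Lambda$, use \eqref{e:chain}, and maximise over $t$. This gives
\[
c\mu\leq C\|q(M)r\|+m(m+1)t_0^{-m}\varsigma\mu.
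\]
The coefficient of $\mu$ on the right is at most $(C\kappa)^{2m}e^{-\omega}$, so that term can be absorbed. We conclude that
\begin{equation}\label{e:stag}
\|q(M)r\|\geq c\quad\text{whenever }\deg q\leq K+1\text{ and }q(0)=1.
\end{equation}

\paragraph{The three assertions.}
By \eqref{e:pencil}, the bound \eqref{e:stag} is the assertion about $AB^{-1}$.

Next, let $u$ be the representative of $\cL r$ of least norm, so that $\|u\|\leq C$. Since $I-E=\cL M\cL^{-1}$,
\[
\|q(B_L^{-1}A)u\|\geq\|q(I-E)\cL r\|=\|\cL q(M)r\|\geq c.
\]

Finally, let $u':=A^{-1}Mr$. Then $\pi u'=\cL r$, so $\|u'\|\leq C/\eta$ by \eqref{e:inverse} and \eqref{e:chain}. The function $e:=q(B^{-1}A)u'$ satisfies $Ae=Mq(M)r$, and hence $\pi Fe=\cL(I-M)q(M)r$. By \eqref{e:stag}, applied to $(1-\lambda)q(\lambda)$, and by \eqref{e:Fb},
\[
c\leq\dc{Fe}\leq C\eta\|e\|.
\]
Thus $\|e\|\geq c\|u'\|$.\qed

\subsection{Proof of Part (ii)}

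Put $\rho_H:=\|A_0^{-1}\|$ and $\kappa_H:=2+\rho_H\eta^2$. Given $v\in V_h$, choose $v'\in v+V_H$ such that $a_S(v',\cdot)$ vanishes on $V_H$. Then $\|v'\|\leq C\dc v$. By duality and \eqref{e:smooth}, $\|Sv'\|_{\cZ^*}\leq C\eta\|v'\|$. Since $Gv=v'+A_0^{-1}Sv'$, the first bound in \eqref{e:orth} gives
\begin{equation}\label{e:GH}
\|Gv\|\leq C(1+\rho_H\eta)\dc v,\qquad\|AGv\|\leq C\kappa_H\dc v,\qquad\|M\|\leq C\kappa_H.
\end{equation}

Fix $\alpha\in(1/\beta,1)$ and let $\vartheta:=(1-\alpha)\pi/4$. Since $\tilde A$ is real, Lemma \ref{l:pos} gives $|\arg\ip x{Lx}|\leq\vartheta/2$ on $Y$. Also $\Im a(v,v)\leq0$. So \eqref{e:res} holds in the sector $\vartheta\leq\arg\lambda\leq\pi-\vartheta$. It also holds for $0<|\lambda|\leq c/\kappa$, because $\|N\|\leq C\kappa$. Let $\mathcal D$ be the complement of the union of this sector and this disc. It contains the spectrum of $M$.

The Mittag-Leffler function $\mathsf E_\alpha(\zeta):=\sum_{j\geq0}\zeta^j/(\alpha j)!$ satisfies $|\mathsf E_\alpha(\zeta)|\leq C/(1+|\zeta|)$ for $|\arg\zeta|\geq\pi/2-\vartheta$, since $\pi/2-\vartheta>\alpha\pi/2$ \cite[Theorem 1.6]{Po}. By Cauchy's formula, for $t>0$,
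\[
\|\mathsf E_\alpha(-itM)\|\leq C\int_{\partial\mathcal D}\frac{|d\lambda|}{t|\lambda|^2}\leq\frac{C\kappa}t.
\]
Choose $t=C\kappa$ so that this is at most $1/4$. Let $q_*$ be the Taylor polynomial of $\lambda\mapsto\mathsf E_\alpha(-it\lambda)$ of degree $\lceil C(t\kappa_H)^{1/\alpha}\rceil$. By Stirling's formula and \eqref{e:GH}, the remainder evaluated at $M$ has norm at most $1/4$. Thus $q_*(0)=1$ and $\|q_*(M)\|\leq1/2$.

For $q(\lambda):=(1-\lambda)q_*(\lambda)^n$ we have $q(B^{-1}A)=G\,q_*(I-FG)^nF$. By \eqref{e:GH}, \eqref{e:pencil} and \eqref{e:Fb}, this operator has norm at most $C(1+\rho_H\eta)2^{-n}\eta\leq C\kappa_H2^{-n}$. Taking $n=\lceil C\log\kappa_H\rceil$ completes the proof.\qed

\appendix
\section{Large subdomains with absorbing layers}\label{s:app}

Assume the hypotheses of \cite[Theorem 2.7]{GST}. Then Assumption \ref{a:sub} holds with $\delta\sim k^{-1}$. Each $a_\ell$ is a Helmholtz form on the space $\cZ_\ell$ of functions in $\cZ$ that vanish outside $\Omega_\ell$. Its coefficients vary on scales $\gtrsim k^{-1}$. Let $P_\ell$ be its operator, and let $\rho_{\rm sub}:=\max_\ell\|P_\ell^{-1}\|$. We quote two facts.
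\begin{itemize}
\item There are cutoffs $\varphi_\ell$ at scale $\gtrsim k^{-1}$, equal to one within distance $c/k$ of $\partial\Omega_\ell\setminus\partial\Omega$, such that $\|\varphi_\ell(P_\ell^*)^{-1}\|\leq C$ \cite[Lemma 6.1]{GST}.
\item The Galerkin projection of $\cZ_\ell$ onto $V_\ell$ for $a_\ell$ is uniformly bounded \cite[Lemma 6.3 and its proof]{GST}.
\end{itemize}

\begin{proposition}
Under these hypotheses, $\sigma\leq C\rho_{\rm sub}$ and $\sigma_0\leq C(1+\rho_{\rm sub}\eta)$. Here $C$ also depends on the constants in \cite[Theorem 2.7]{GST}.
\end{proposition}

\begin{proof}
Extend $r\in V_h^*$ to $\cZ$ without changing its norm, and let $v_\ell:=P_\ell^{-1}r$. The second fact gives $\|A_\ell^{-1}r\|\leq C\|v_\ell\|$, and the bound on $\sigma$ follows.

Now let $r\in Y$, and put $z_\ell:=(P_\ell^*)^{-1}S_\varepsilon v_\ell$ for a small fixed $\varepsilon$. By G\aa rding's inequality,
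\[
\|v_\ell\|^2\leq C|a_\ell(v_\ell,v_\ell)|+C|\ip{v_\ell}{S_\varepsilon v_\ell}|=C|\ip r{v_\ell}|+C|\ip r{z_\ell}|.
\]
The first fact gives $\|\varphi_\ell z_\ell\|\leq C\|v_\ell\|$. The estimate \eqref{e:reg} holds for the adjoint of $a_\ell$ away from $\partial\Omega_\ell\setminus\partial\Omega$, and gives $\|(1-\varphi_\ell)z_\ell\|_{\cH^{p+1}}\leq C\rho_{\rm sub}\|v_\ell\|$. For suitable unimodular numbers $\alpha_\ell,\alpha'_\ell$, the bounded overlap and \eqref{e:int} give
\[
\sum_\ell\|v_\ell\|^2\leq C\|r\|\,\Big|\sum_\ell(\alpha_\ell v_\ell+\alpha'_\ell z_\ell)\Big|_{\rm c}\leq C(1+\rho_{\rm sub}\eta)\|r\|\Big(\sum_\ell\|v_\ell\|^2\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Be} C.~Bernardi. Optimal finite-element interpolation on curved domains. \emph{SIAM J. Numer. Anal.} 26 (1989), 1212--1240.
\bibitem{CT} J.~M.~Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} 34 (1973), 251--270.
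\bibitem{EEO} H.~C.~Elman, O.~G.~Ernst and D.~P.~O'Leary. A multigrid method enhanced by Krylov subspace iteration for discrete Helmholtz equations. \emph{SIAM J. Sci. Comput.} 23 (2001), 1291--1315.
\bibitem{FGLL} S.~Fu, S.~Gong, G.~Li and Y.~Liao. Robust edge multiscale space based hybrid Schwarz preconditioner for high-frequency Helmholtz problems. arXiv:2610.41095.
\bibitem{FGLW} S.~Fu, S.~Gong, G.~Li and Y.~Wang. Discrete edge multiscale space based hybrid Schwarz preconditioner for high-frequency Helmholtz problems. arXiv:2610.19354.
\bibitem{Ga} J.~Galkowski. Lower bounds for piecewise polynomial approximations of oscillatory functions. arXiv:2211.04757.
\bibitem{GS} J.~Galkowski and E.~A.~Spence. Sharp preasymptotic error bounds for the Helmholtz $h$-FEM. \emph{SIAM J. Numer. Anal.} 63 (2025). arXiv:2301.03574.
\bibitem{GSh} J.~Galkowski and E.~A.~Spence. Convergence theory for two-level hybrid Schwarz preconditioners for high-frequency Helmholtz problems. arXiv:2501.11060.
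\bibitem{GST} J.~Galkowski, E.~A.~Spence and P.-H.~Tournier. Two-level hybrid Schwarz preconditioners with preasymptotic piecewise-polynomial coarse spaces for the high-frequency Helmholtz equation. arXiv:2610.11774.
\bibitem{GrS} I.~G.~Graham and E.~A.~Spence. Theory of two-level Schwarz preconditioners with piecewise-polynomial coarse spaces for the high-frequency Helmholtz equation. arXiv:2501.15976.
\bibitem{Ha} W.~Hackbusch. \emph{Multi-Grid Methods and Applications}. Springer, 1985.
\bibitem{HL} Q.~Hu and Z.~Li. A novel coarse space applying to the weighted Schwarz method for Helmholtz equations. arXiv:2402.06905.
\bibitem{LXZZ} P.~Lu, X.~Xu, B.~Zheng and J.~Zou. Two-level hybrid Schwarz preconditioners for the Helmholtz equation with high wave number. arXiv:2408.07669.
\bibitem{MASZ} C.~Ma, C.~Alber, R.~Scheichl and Y.~Zhang. Two-level restricted additive Schwarz preconditioner based on multiscale spectral generalized FEM for heterogeneous Helmholtz problems. arXiv:2409.06533.
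\bibitem{Mc} W.~McLean. \emph{Strongly Elliptic Systems and Boundary Integral Equations}. Cambridge University Press, 2000.
\bibitem{NS} J.~A.~Nitsche and A.~H.~Schatz. Interior estimates for Ritz--Galerkin methods. \emph{Math. Comp.} 28 (1974), 937--958.
\bibitem{Po} I.~Podlubny. \emph{Fractional Differential Equations}. Academic Press, 1999.
\bibitem{SZ} L.~R.~Scott and S.~Zhang. Finite element interpolation of nonsmooth functions satisfying boundary conditions. \emph{Math. Comp.} 54 (1990), 483--493.
\bibitem{St} C.~C.~Stolk. A two-grid method with dispersion matching for finite-element Helmholtz problems. \emph{Adv. Comput. Math.} 51 (2025), 43.
\bibitem{SMS} A.~Strehlow, C.~Ma and R.~Scheichl. Fast-convergent two-level restricted additive Schwarz methods based on optimal local approximation spaces. arXiv:2408.16282.
\end{thebibliography}

\end{document}
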